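\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\textbf{General solution of the Kaleidoscope Yang-Baxter Equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The Kaleidoscope Yang-Baxter Equation (KYBE) expresses the consistency of the coordinate Bethe ansatz at a point where $N$ barriers meet. It is known to hold for $\delta$-barriers of constant strength, whose scattering amplitudes are inverse sines. In this work we treat the amplitudes as unknowns and solve the equation. For arbitrary mirrors with finite transmission amplitudes we give a necessary and sufficient condition, which is an isospectrality condition for the Ablowitz-Ladik lattice. For $\delta$-barriers of momentum-dependent strength and even $N$, the solutions form a family of dimension $\lfloor N/4\rfloor+1$, fibred by open subsets of explicit hyperelliptic Jacobians, and the physical solutions fill real tori. The inverse-sine solution is therefore exceptional for every even $N\ge10$. We show that it is singled out by the vanishing of chained words, which gives a converse to a recent theorem of Wang and Yao. Finally, we solve the KYBE with nonzero amplitudes for every irreducible finite reflection group of rank at least three. There the only solutions are Gaudin's and, for $H_3$ and $H_4$, its Galois conjugate.

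\tableofcontents

\section{Introduction}

The coordinate Bethe ansatz \cite{bethe} writes a wave function as a finite sum of plane waves in each region of configuration space. For particles with contact interactions \cite{lieb}, the amplitudes in different regions are consistent because of the Yang-Baxter equation \cite{yang}. Gaudin extended the method to kaleidoscopes, that is, to systems of $\delta$-mirrors invariant under a reflection group \cite{gaudin}. Consistency relations for general root systems were developed by Gutkin and Sutherland \cite{gutkin} and by Cherednik \cite{cherednik}. The asymmetric Bethe ansatz \cite{jackson} later allowed some of the mirrors to be replaced by hard walls.

Qiu, Guan and Yu \cite{qgy} wrote the consistency condition in the plane as a single matrix identity, the Kaleidoscope Yang-Baxter Equation (KYBE). They proved it for even $N$ and the amplitudes $a_j=z/\sin(\theta+2\pi j/N)$. They also conjectured that all sufficiently long words in its generators vanish. Wang and Yao \cite{wy} proved this conjecture, found its exact threshold, and determined the algebra of the generators. Scattering by intersecting barriers at general angles was studied in \cite{yqc}.

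In \cite{qgy,wy} the amplitudes are given and identities are derived from them. Closer to the converse problem is the work of Adin, Brenti and Roichman \cite{abr} on Coxeter group representations of Young type. Their result shows that for simply laced groups nonzero amplitudes must be reciprocals of a linear form. Related equations for the dihedral groups $A_2$, $B_2$ and $G_2$ appear in \cite{bfp}. To our knowledge, the solutions of the KYBE for general $N$ have not been determined.

In this work we determine them. Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for the KYBE, for every $N$ and arbitrary regular mirrors. Theorem~\ref{thm:jacobian} parametrizes the solutions of $\delta$-type. They depend on $\lfloor N/4\rfloor+1$ parameters, whereas the solution of \cite{qgy} has two. Theorem~\ref{thm:words} shows that the vanishing proved in \cite{wy} characterizes the inverse sines, and an example shows that it does not follow from the KYBE. Theorem~\ref{thm:rank} shows that the new solutions occur only in two dimensions.

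Our tools come from the theory of periodic difference operators. They are the transfer matrix of Ablowitz and Ladik \cite{al}, the Schur algorithm \cite{simon}, and Mumford's coordinates on hyperelliptic Jacobians \cite{mumford}. The half-period symmetry in Theorem~\ref{thm:criterion} is analogous to the theorem of Borg and Hochstadt for Hill's equation \cite{hochstadt}.

\section{Coordinate Bethe ansatz with general mirrors}\label{sec:setup}

Consider $N$ identical barriers along half-lines that leave the origin at angular spacing $2\pi/N$. Put $\theta_j=\theta+2\pi j/N$ for $j\in\Z/N\Z$. In each sector the Bethe wave function is a sum of plane waves with momenta $k_0(\cos\theta_j,\pm\sin\theta_j)$. We denote their amplitudes by $X_j$ (upper sign) and $Y_j$ (lower sign).

A barrier along the $x$ axis conserves the tangential momentum. Crossing it therefore acts on each pair $(X_j,Y_j)$ by a $2\times2$ matrix
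\begin{equation}\label{eq:Sj}
S_j=\begin{pmatrix}f_j&a_j\\-b_j&g_j\end{pmatrix},\qquad f_jg_j+a_jb_j=1 .
\end{equation}
The unit determinant expresses conservation of the Wronskian. The transmission amplitudes are $1/f_j$ and $1/g_j$, and we call the mirror \emph{regular} if $f_jg_j\ne0$ for all $j$. Let $\bm S$ be the direct sum of the $S_j$. Let $\bm T=\operatorname{diag}(\bm t,\bm t^{-1})$, with $(\bm tX)_j=X_{j+1}$, be the rotation to the next barrier. Transport around the origin is trivial exactly when
\begin{equation}\label{eq:kybe}
(\bm T\bm S)^N=\bm I .
\end{equation}
This is the KYBE of \cite{qgy}, now with unknown $S_j$.

If the wave function is continuous across the barrier, then $b_j=a_j$, $f_j=1+a_j$ and $g_j=1-a_j$. Equivalently,
\begin{equation}\label{eq:delta}
\bm S=\bm I+\bm\Lambda,\qquad
\bm\Lambda=\begin{pmatrix}\bm s&\bm s\\-\bm s&-\bm s\end{pmatrix},\qquad
\bm s=\operatorname{diag}(a_0,\dots,a_{N-1}).
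\end{equation}
We call such a mirror of \emph{$\delta$-type}. It is regular when $a_j^2\neq1$ for all $j$. A $\delta$-barrier whose strength $c$ depends on the tangential momentum has
\begin{equation}\label{eq:aphys}
a_j=\frac{c(k_0\cos\theta_j)}{2\ii k_0\sin\theta_j},
\end{equation}
and constant $c$ is the case treated in \cite{qgy}. For real $k_0\ne 0$ and real $\theta\notin(\pi/N)\Z$, the $N$ tangential momenta are distinct. Real functions $c$ then produce exactly the purely imaginary sequences $(a_j)$, which we call \emph{physical}. Physical sequences are always regular.

\section{The Kaleidoscope Yang-Baxter Equation revisited}

\subsection{The transfer matrix}

Let the mirror be regular. The equation $\bm T\bm S(X,Y)=\lambda(X,Y)$ reads
\[
\lambda X_{j-1}=f_jX_j+a_jY_j,\qquad \lambda Y_{j+1}=-b_jX_j+g_jY_j .
\]
For $\lambda\neq0$ we solve for $X_j$ and $Y_{j+1}$, using \eqref{eq:Sj}. With $\Phi_j=(X_{j-1},-Y_j)^T$ we obtain
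\begin{equation}\label{eq:L}
\Phi_{j+1}=f_j^{-1}L_j\Phi_j,\qquad
L_j=\begin{pmatrix}\lambda&a_j\\ b_j&\lambda^{-1}\end{pmatrix}.
\end{equation}
Here $L_j$ is the Ablowitz-Ladik matrix \cite{al}. An eigenvector is an $N$-periodic solution of \eqref{eq:L}, so each eigenspace has dimension at most two.

Equation \eqref{eq:kybe} holds if and only if the eigenspaces of the $N$th roots of unity have total dimension $2N$. Each of them must then have dimension two. Hence the KYBE is equivalent to
\begin{equation}\label{eq:mono}
L_{N-1}\cdots L_0=\Big(\prod_{j=0}^{N-1}f_j\Big) I\qquad\text{whenever }\lambda^N=1 .
\end{equation}

We need the shape of a product of $\ell\ge1$ factors,
\begin{equation}\label{eq:ABCD}
L_{\ell-1}\cdots L_0=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
Induction on $\ell$, multiplying on the left, gives the following facts.
\begin{enumerate}
\item[(P1)] $A$ has exponents $\ell,\ell-2,\dots,2-\ell$, and its coefficient of $\lambda^\ell$ is $1$.
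\item[(P2)] $D$ has exponents $-\ell,2-\ell,\dots,\ell-2$, and its coefficient of $\lambda^{-\ell}$ is $1$.
\item[(P3)] $B$ and $C$ have exponents $\ell-1,\ell-3,\dots,1-\ell$. The coefficient of $\lambda^{\ell-1}$ in $B$ is $a_0$, and that of $\lambda^{1-\ell}$ in $C$ is $b_0$.
\end{enumerate}

\subsection{The necessary and sufficient condition}

Write $\sigma=\operatorname{diag}(1,-1)$.

\begin{theorem}\label{thm:criterion}
Let the mirror be regular. For odd $N$, the KYBE holds if and only if all $a_j$ and $b_j$ vanish and $\prod_jf_j=1$. For $N=2m$, it holds if and only if
\begin{align}
&a_{j+m}=-a_j,\qquad b_{j+m}=-b_j\qquad\text{for all }j,\label{eq:c1}\\
&\prod_{j=0}^{N-1}f_j=\rho,\qquad\text{where }\rho:=\prod_{j=0}^{m-1}(1-a_jb_j),\label{eq:c2}\\
&\tr(\sigma L_{m-1}\cdots L_0)=\lambda^m-\lambda^{-m}\qquad\text{identically in }\lambda.\label{eq:c3}
\end{align}
\end{theorem}

\begin{proof}
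We use two observations. First, a Laurent polynomial vanishes at all $N$th roots of unity exactly when its coefficients sum to zero in each residue class of exponents modulo $N$. Second, the KYBE is invariant under the relabelling $j\to j+1$, which is conjugation by $\operatorname{diag}(\bm t,\bm t)$.

Let $N$ be odd and take $\ell=N$ in \eqref{eq:ABCD}. The exponents in (P3) are distinct modulo $N$, so \eqref{eq:mono} forces $B=C=0$. Thus $a_0=b_0=0$, and relabelling gives $a_j=b_j=0$ for all $j$. Equation \eqref{eq:mono} then reduces to $\prod_jf_j=1$.

Let $N=2m$. Put $\mathcal M'=L_{m-1}\cdots L_0$ and $\mathcal M''=L_{2m-1}\cdots L_m$, and mark their entries with the same primes. By regularity, $\det\mathcal M''$ is a nonzero constant. With $\kappa=\prod_jf_j/\det\mathcal M''$, equation \eqref{eq:mono} becomes
\begin{equation}\label{eq:half}
\begin{pmatrix}A'&B'\\C'&D'\end{pmatrix}
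=\kappa\begin{pmatrix}D''&-B''\\-C''&A''\end{pmatrix}
\qquad\text{whenever }\lambda^{2m}=1 .
\end{equation}
Suppose that this holds. In the upper left entry, the residue class of $m$ gives $\kappa=1$, by (P1) and (P2). In the off-diagonal entries the exponents are distinct modulo $2m$, so $B'=-B''$ and $C'=-C''$ identically. By (P3), $a_m=-a_0$ and $b_m=-b_0$. Relabelling gives \eqref{eq:c1}.

It remains to show that, given \eqref{eq:c1}, equation \eqref{eq:half} is equivalent to \eqref{eq:c2} and \eqref{eq:c3}. Now $\mathcal M''=\sigma\mathcal M'\sigma$, so $\kappa=1$ is condition \eqref{eq:c2}. With $\kappa=1$ the off-diagonal entries of \eqref{eq:half} agree, and both diagonal entries say that $A'=D'$ at the roots of unity. The Laurent polynomial $A'-D'-(\lambda^m-\lambda^{-m})$ has exponents between $2-m$ and $m-2$. It vanishes at these roots only if it vanishes identically, which is \eqref{eq:c3}.
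\end{proof}

Condition \eqref{eq:c3} says that the antiperiodic Ablowitz-Ladik lattice with fields $a_j,b_j$ has the same discriminant as the empty lattice. The determinant $\rho$ remains free.

From now on the mirrors are of $\delta$-type, and we write $h^*(\lambda)=h(1/\lambda)$. Then $D=A^*$ and $C=B^*$, and \eqref{eq:c2} follows from \eqref{eq:c1}. Expanding the product of $m$ factors gives
\begin{equation}\label{eq:Ar}
A=\lambda^m+\sum_{r=1}^{m-1}A_r\lambda^{m-2r},\qquad
A_r=\sum a_{j_1}a_{j_2}\cdots a_{j_{2d}} .
\end{equation}
The last sum runs over $d\geq1$ and $0\le j_1<\dots<j_{2d}<m$ with $(j_2-j_1)+\dots+(j_{2d}-j_{2d-1})=r$.

\begin{corollary}\label{cor:H}
A regular mirror of $\delta$-type solves the KYBE for $N=2m$ if and only if $a_{j+m}=-a_j$ and
\begin{equation}\label{eq:H}
H_r:=A_r-A_{m-r}=0,\qquad 1\le r<m/2 .
\end{equation}
\end{corollary}

For the barriers \eqref{eq:aphys}, antiperiodicity says that $c$ takes equal values at opposite tangential momenta. For $m\le2$ there is no further condition. For $m=3$ and $m=4$ there is one, which in terms of $u_j=1/a_j$ reads
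\begin{align}
u_0+u_2&=u_1&&(m=3),\label{eq:m3}\\
u_3(u_0+u_2)&=u_1(u_2-u_0)&&(m=4).\label{eq:m4}
\end{align}

\subsection{Gaudin's solution}

Let $N=2m$ and $\omega=\mathrm e^{2\pi\ii/N}$. The \emph{sine family} consists of the sequences with
\begin{equation}\label{eq:sine}
\frac1{a_j}=\chi_j\,(\mu\,\omega^{pj}+\nu\,\omega^{-pj})\neq0,\qquad
\chi_{j+2}=\chi_j,\qquad\gcd(p,N)=1 .
\end{equation}
Such a sequence is antiperiodic exactly when $m$ is even or $\chi$ is constant. The solution of \cite{qgy} has $p=1$ and constant $\chi$. A nonconstant $\chi$ gives Gaudin's two coupling constants, and the other values of $p$ give Galois conjugates. Theorem~\ref{thm:criterion} yields a short proof of the following known fact.

\begin{proposition}\label{prop:sine}
Every antiperiodic member of the sine family solves the KYBE.
\end{proposition}

\begin{proof}
By continuity we may assume that the sequence is regular and that $\mu\nu\ne0$. Then $a_j=z_j/\sin(\theta+\pi pj/m)$ with $z_{j+2}=z_j$ and $z_{j+m}=z_j$. The trace in \eqref{eq:c3} is a periodic meromorphic function of $\theta$. It tends to $\lambda^m-\lambda^{-m}$ as $\operatorname{Im}\theta\to\pm\infty$. Its poles are at most simple, because $a_0,\dots,a_{m-1}$ have no common pole.

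The trace is unchanged by $j\to j+1$, since $\sigma L_m=L_0\sigma$. It therefore suffices to examine a pole of $a_0$. There $a_{m-j}=a_j$ for $0<j<m$, so the matrix $G=L_{m-1}\cdots L_1$ is symmetric. The residue is a multiple of $\tr(G\sigma_x\sigma)$, where $\sigma_x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It vanishes because $\sigma_x\sigma$ is antisymmetric. By Liouville's theorem the trace is independent of $\theta$, which proves \eqref{eq:c3}.
\end{proof}

\section{The general solution and hyperelliptic curves}

\subsection{The parametrization}

Let $m\ge2$ and $n=\lfloor m/2\rfloor=\lfloor N/4\rfloor$. We sort the regular solutions by the value of $\rho$, and put
\[
\mathcal X_\rho=\Big\{(a_0,\dots,a_{m-1})\in\C^m:\ H_r=0\ \ (1\le r<m/2),\ \ \prod_{j=0}^{m-1}(1-a_j^2)=\rho\Big\}.
\]
For a physical solution, $1/\rho$ is the product of the $m$ transmission probabilities. In particular $\rho>1$ unless all $a_j$ vanish.

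Define the Chebyshev polynomial $\mathcal T_m$ by $\mathcal T_m(w+w^{-1})=w^m+w^{-m}$, and consider the curve
\begin{equation}\label{eq:curve}
\mathcal C_\rho:\quad P(\xi)\,v^2=F_\rho(\xi):=\mathcal T_m(\xi)+4\rho-2,\qquad
P(\xi)=\begin{cases}\xi^2-4,&m\text{ even},\\ \xi-2,&m\text{ odd}.\end{cases}
\end{equation}
The critical values of $\mathcal T_m$, and its values at $\pm2$, lie in $\{2,-2\}$. Hence for $\rho\neq0,1$ the polynomial $PF_\rho$, of degree $2n+2$, is squarefree. Setting $y=Pv$ identifies $\mathcal C_\rho$ with an open part of the curve $y^2=PF_\rho$, which has genus $n$. We denote the Jacobian of its smooth completion by $J_\rho$. Chebyshev curves of this kind were studied in \cite{ttv}.

\begin{theorem}\label{thm:jacobian}
Let $\rho\ne0,1$. For even $m$, the variety $\mathcal X_\rho$ is isomorphic to a nonempty Zariski-open subset of $J_\rho$. For odd $m$, it is isomorphic to a disjoint union of two such subsets. For real $\rho>1$, the physical points of $\mathcal X_\rho$ form a nonempty finite disjoint union of real tori of dimension $n$.
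\end{theorem}

\begin{proof}
\emph{Step 1: from amplitudes to Laurent polynomials.}
Let $(A,B)$ be a pair with $A$ as in (P1) and $B$ having the exponents in (P3), and suppose that $AA^*-BB^*$ is a nonzero constant. Let $a$ be the coefficient of $\lambda^{\ell-1}$ in $B$. If $a^2\ne1$, the Schur step is
\begin{equation}\label{eq:schur}
(A,B)\longmapsto\frac1{1-a^2}\big(\lambda^{-1}A-aB,\ \lambda B-aA\big).
\end{equation}
It is multiplication of the matrix \eqref{eq:ABCD} on the right by the inverse of the factor $L_0$ with $a_0=b_0=a$.

For $\ell=1$ the result is $(1,0)$. For $\ell\ge2$ it is a pair of the same kind with $\ell-1$ in place of $\ell$. Indeed, the first component is monic, and the term $\lambda^\ell$ cancels in the second. The coefficient of $\lambda^{1-\ell}$ in $\lambda^{-1}A-aB$ equals the coefficient of $\lambda^{2\ell-2}$ in $AA^*-BB^*$, and so it vanishes.

Iterating \eqref{eq:schur} recovers $a_0,\dots,a_{m-1}$ from their product. Therefore $\mathcal X_\rho$ is isomorphic to the set of pairs with $\ell=m$ and
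\begin{equation}\label{eq:pairs}
A-A^*=\lambda^m-\lambda^{-m},\qquad AA^*-BB^*=\rho,
\end{equation}
for which the iteration never meets $a^2=1$. The last condition is Zariski open.

\emph{Step 2: from Laurent polynomials to divisors.}
Put $\beta=\lambda^{-1}B$ and
\[
h_\pm=A+A^*\pm(\beta+\beta^*),\qquad V=\beta^*-\beta .
\]
These have exponents $m,m-2,\dots,-m$ and satisfy $h_\pm^*=h_\pm$ and $V^*=-V$. Their coefficients of $\lambda^m$ are $1\pm\epsilon$ and $\epsilon$, where $\epsilon$ is the lowest coefficient of $B$. On $\mathcal X_\rho$ we have $\epsilon=a_{m-1}\neq1$. Conversely, every triple of this shape comes from exactly one pair satisfying the first equation of \eqref{eq:pairs}, namely
\begin{equation}\label{eq:back}
A=\tfrac14(h_++h_-)+\tfrac12(\lambda^m-\lambda^{-m}),\qquad
B=\lambda\big[\tfrac14(h_+-h_-)-\tfrac12V\big].
\end{equation}
Since $h_+h_-+V^2=(A+A^*)^2-4BB^*$, the second equation of \eqref{eq:pairs} becomes
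\begin{equation}\label{eq:hhV}
h_+h_-+V^2=F_\rho(\xi),\qquad\xi=\lambda^2+\lambda^{-2}.
\end{equation}

For $\epsilon\ne1$ there are a unique monic polynomial $U$ of degree $n$ and a unique polynomial $v$ such that
\begin{equation}\label{eq:Uv}
\begin{aligned}
h_-&=(1-\epsilon)\,U(\xi),&V&=(\lambda^2-\lambda^{-2})\,v(\xi)&&(m\text{ even}),\\
h_-&=(1-\epsilon)(\lambda+\lambda^{-1})\,U(\xi),&V&=(\lambda-\lambda^{-1})\,v(\xi)&&(m\text{ odd}).
\end{aligned}
\end{equation}
Set $\hat U=U$ for even $m$ and $\hat U=(\xi+2)U$ for odd $m$. Then $V^2=Pv^2$, and \eqref{eq:hhV} gives
\begin{equation}\label{eq:mumford}
\hat U\ \big|\ F_\rho-Pv^2,\qquad\deg v<\deg\hat U .
\end{equation}
The number $\epsilon$ is the coefficient of $\xi^{\deg\hat U-1}$ in $v$. Conversely, suppose that \eqref{eq:mumford} holds with $\epsilon\neq1$. Then \eqref{eq:hhV} determines $h_+$, and its coefficient of $\lambda^m$ is $(1-\epsilon^2)/(1-\epsilon)=1+\epsilon$, as required.

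We now use two standard facts \cite[Ch.~IIIa]{mumford}. First, the pairs \eqref{eq:mumford} are coordinates for the effective divisors of degree $\deg\hat U$ on $\mathcal C_\rho$ that contain no full fibre of $\xi$. The divisor is cut out by $\hat U(\xi)=0$ and $v=v(\xi)$. Second, the Abel-Jacobi map embeds the set of such divisors of degree $n$, the genus, as a Zariski-open subset of $J_\rho$.

For even $m$ our divisor has degree $n$. For odd $m$ it is the sum of a divisor of degree $n$ and one of the two points $(\xi,v)=(-2,\pm\sqrt{1-\rho})$. Thus $\mathcal X_\rho$ is open in one or two copies of $J_\rho$.

It is nonempty by Proposition~\ref{prop:sine}, because $\rho$ is a nonconstant polynomial in $z$ along $a_j=z/\sin\theta_j$. For odd $m$, the map $a\mapsto-a$ sends $v$ to $-v$ and exchanges the two pieces, so both are nonempty.

\emph{Step 3: the physical solutions.}
The $H_r$ are even and have real coefficients. For real $\rho$, the map $a\mapsto-\bar a$ is therefore an antiholomorphic involution of $\mathcal X_\rho$, and its fixed points are the physical solutions. A birational map between abelian varieties is an isomorphism, so the involution extends to the one or two copies of $J_\rho$. On each copy that it preserves, it lifts to an antilinear affine map of $\C^n$. Its fixed set is thus a finite disjoint union of real $n$-tori.

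The physical solutions form an open subset of this fixed set. They also form a compact set, since they are closed in $\C^m$ and obey $|a_j|^2\le\rho-1$. Hence they are a union of whole tori. For $\rho>1$ this union is nonempty, as we see by taking $\theta$ real and $z$ imaginary in $a_j=z/\sin\theta_j$.
\end{proof}

The proof is constructive. Choose $\rho$ and $n$ generic points of \eqref{eq:curve}, and for odd $m$ add one point above $\xi=-2$. Interpolation gives $U$ and $v$. Equations \eqref{eq:Uv}, \eqref{eq:hhV} and \eqref{eq:back} give $A$ and $B$, and \eqref{eq:schur} then produces the amplitudes.

\subsection{Solutions outside the sine family}

\begin{corollary}
For $N=6$ and $N=8$, every regular solution of $\delta$-type with all $a_j\neq0$ lies in the sine family. For every even $N\ge10$ and every $\rho>1$, almost every point of each physical torus lies outside the sine family.
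\end{corollary}

\begin{proof}
For $m=3$, antiperiodicity and \eqref{eq:m3} give $u_{j-1}+u_{j+1}=u_j$ for all $j$. For $m=4$, equation \eqref{eq:m4} says that $(u_1,u_3)$ is a multiple of $(u_0+u_2,\,u_2-u_0)$. Both cases give \eqref{eq:sine} with $p=1$.

At fixed $\rho$, the antiperiodic members of the sine family depend on at most one complex parameter for odd $m$, and on at most two for even $m$. The real dimension of their physical points obeys the same bounds. The tori have dimension $n\ge2$ for odd $m\ge5$, and $n\ge3$ for even $m\ge6$.
\end{proof}

The solution of \cite{qgy} remains a solution when it is multiplied by any $z$. Even this property does not force the sine form. For $N=12$, put $d_j=a_ja_{j+1}$. The two equations \eqref{eq:H} are then
\begin{align*}
H_1&=d_0+d_1+d_2+d_3+d_4-a_0a_5,\\
H_2&=(a_0a_2+a_1a_3+a_2a_4+a_3a_5-a_0a_4-a_1a_5)
+\sum_{0\le i\le j-2\le2}d_id_j-a_0a_5(d_1+d_2+d_3).
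\end{align*}
Take
\begin{equation}\label{eq:example}
(a_0,\dots,a_5)=z\,(2,-1,2,-6,-5,2),\qquad a_{j+6}=-a_j .
\end{equation}
Then $(d_0,\dots,d_4)=z^2(-2,-2,-12,30,-10)$ and $a_0a_5=4z^2$, so $H_1=0$. The quadratic part of $H_2$ is $(4+6-10-12+10+2)z^2=0$, and its quartic part is $(64-64)z^4=0$. Hence \eqref{eq:example} solves the KYBE for every $z\in\C$, the finitely many irregular values following by continuity.

In the sine family the ratio $(u_{j-1}+u_{j+1})/u_j$ has period two. For \eqref{eq:example} it equals $-1$ at $j=1$ and $-9/5$ at $j=3$. So for $z\ne0$ this solution is not in the sine family.

\section{Algebraic structure that singles out Gaudin's solution}

Consider the chained words
\begin{equation}\label{eq:word}
\bm\Lambda\bm T^{k_1}\bm\Lambda\cdots\bm T^{k_M}\bm\Lambda,\qquad k_1,\dots,k_M\in\Z .
\end{equation}
For the inverse-sine matrix $\bm s$, they all vanish exactly when $M\ge N/2$. The vanishing was conjectured in \cite{qgy}, and the full statement was proved in \cite{wy}. We now let $\bm s$ be arbitrary and do not assume the KYBE.

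\begin{theorem}\label{thm:words}
Let $N=2m\ge4$, and let $\bm s$ be any invertible diagonal matrix. For each $M<m$, some word \eqref{eq:word} is nonzero. All words with $M=m$ vanish if and only if $\bm s$ belongs to the sine family \eqref{eq:sine}.
\end{theorem}

\begin{proof}
Put $\Delta_k=\bm t^k-\bm t^{-k}$. As in \cite{wy}, the four blocks of \eqref{eq:word} equal $\pm\bm s\Delta_{k_1}\bm s\cdots\Delta_{k_M}\bm s$. Define $K_0=0$ and
\[
K_i=\{\psi\in\C^N:\ \bm s\Delta_k\psi\in K_{i-1}\text{ for all }k\}.
\]
All words with a given $M$ vanish exactly when $K_M=\C^N$.

The space $K_1=\ker\Delta_1$ consists of the sequences of period two. Each $K_i$ is invariant under $E=\bm t+\bm t^{-1}$, because $\Delta_kE=\Delta_{k+1}+\Delta_{k-1}$. It is also invariant under multiplication by $(-1)^j$. Consequently the $K_i$ do not change when $\bm s$ is multiplied by a nowhere-zero sequence of period two.

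Write $u_j=1/a_j$. Since $\Delta_1K_i\subseteq uK_{i-1}$, we have
\[
\dim K_i\le\dim K_{i-1}+2 .
\]
This proves the first claim.

Suppose that $K_m=\C^N$. Then equality holds for all $i\le m$, and in particular $\Delta_1K_2=uK_1$. The left side is invariant under $E$, so
\[
u_{j+1}+u_{j-1}=\kappa_ju_j,\qquad\kappa_{j+2}=\kappa_j .
\]
If $\kappa_0\kappa_1\ne0$, we rescale $u$ on the odd sites to make $\kappa_0=\kappa_1$. If $\kappa_0\kappa_1=0$, then $E^2u=0$, and so $Eu=0$ because $E$ is diagonalizable. In either case we may assume that $u$ is an eigenvector of $E$. Thus $u_j=\mu\omega^{pj}+\nu\omega^{-pj}$ for some integer $p$.

By induction on $i$, the space $K_i$ lies in the span of the modes $\omega^{lj}$ with $l\in p\Z+m\Z$. Hence $\gcd(p,m)=1$. If $p$ is even, then $m$ is odd, and we replace $p$ by $p+m$ and absorb $(-1)^j$ into $\chi_j$. This gives \eqref{eq:sine}.

For the converse we use the flag of \cite{wy}. We may take $\chi=1$. Put $y_j=\mu\omega^{pj}-\nu\omega^{-pj}$ and $\eta=\pi p/m$. Then
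\[
y_{j\pm k}=y_j\cos k\eta\pm\ii u_j\sin k\eta,\qquad u_j^2=y_j^2+4\mu\nu .
\]
So $\bm s\Delta_k$ lowers the degree of every polynomial in $y$ whose coefficients have period two. Moreover, $y_{j+k}-y_{j-k}=2\ii u_j\sin k\eta\neq0$ for $0<k<m$. Thus $y$ takes $m$ distinct values on each parity class, and the polynomials of degree less than $m$ fill $\C^N$. Hence $K_m=\C^N$.
\end{proof}

In particular, the solution \eqref{eq:example} satisfies the KYBE for all $z$, but for $z\ne0$ it has a nonzero word with $M=6$. The vanishing of chained words is therefore not a consequence of the KYBE.

\section{Kaleidoscopes in higher dimensions}

Let $W$ be a finite reflection group of rank $d$, with root system $\mathcal R$, simple roots $\alpha_i$, simple reflections $s_i$ and Coxeter matrix $(m_{ij})$ \cite{humphreys}. In a chamber the Bethe wave function is $\sum_{w\in W}Z_w\mathrm e^{\ii(\vec x,w\vec k)}$. Crossing the $i$th wall and reflecting back acts on the amplitudes by the involution $Q_i$ defined by
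\begin{equation}\label{eq:Q}
(Q_iZ)_{s_iw}=(1+a_{i,w})Z_w+a_{i,w}Z_{s_iw},\qquad a_{i,s_iw}=-a_{i,w}.
\end{equation}
For Gaudin's mirrors, $a_{i,w}$ is proportional to $1/(\alpha_i,w\vec k)$. We again treat the $a_{i,w}$ as unknowns. Consistency around the faces of codimension two is the KYBE of $W$:
\begin{equation}\label{eq:kybeW}
(Q_iQ_j)^{m_{ij}}=\bm I\qquad(i\ne j).
\end{equation}

For $H_3$ and $H_4$ we take roots of unit length. They have the form $\sum_in_i\alpha_i$ with $n_i\in\mathbb Q(\sqrt5)$. Let $n\mapsto n'$ be the automorphism $\sqrt5\mapsto-\sqrt5$. We call a function on $\mathcal R$ \emph{conjugate-linear} if it has the form $\sum_in_i\alpha_i\mapsto\sum_in_i'k_i$ with $k_i\in\C$.

\begin{theorem}\label{thm:rank}
Let $W$ be irreducible of rank $d\ge3$, and suppose that all $a_{i,w}\notin\{0,1,-1\}$. Then \eqref{eq:kybeW} holds if and only if $a_{i,w}=1/u(w^{-1}\alpha_i)$ for a function $u$ on $\mathcal R$ of one of the following kinds:
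\begin{enumerate}
\item $u(\gamma)=\chi_\gamma\,(\gamma,\vec q\,)$, where $\vec q\in\C^d$ and $\chi$ is constant on $W$-orbits;
\item $W$ is $H_3$ or $H_4$, and $u$ is conjugate-linear.
\end{enumerate}
\end{theorem}

The simply laced case, including the dependence of the amplitudes on the root alone, is essentially due to \cite{abr}. We give a proof for all types.

\begin{proof}
\emph{Reduction to rank two.}
Fix $i\ne j$ and put $m=m_{ij}$. List a coset $\langle s_i,s_j\rangle w_0$ as a cycle $w_{l+1}=s_{i(l)}w_l$ of length $2m$, where $i(l)$ is $i$ for even $l$ and $j$ for odd $l$. Put
\[
a_l=a_{i(l),w_{l+1}},\qquad(X_l,Y_l)=(Z_{w_{l+1}},Z_{w_l}).
\]
The even $l$ and the odd $l$ each give a copy of the space of amplitudes on the coset. By \eqref{eq:Q}, the matrix $\bm T\bm S$ maps the first copy to the second as $Q_i$, and the second to the first as $Q_j$. So on this coset \eqref{eq:kybeW} is equivalent to \eqref{eq:kybe} with $N=2m$.

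The roots $\gamma_l=w_{l+1}^{-1}\alpha_{i(l)}$ run in angular order through the roots in a plane, and $\gamma_{l+m}=-\gamma_l$. Every plane spanned by roots occurs in this way. Corollary~\ref{cor:H} gives $a_{l+m}=-a_l$. This says that two facets of one mirror that share a face of codimension two carry the same amplitude, when they are crossed in the same direction. Any two facets of a mirror are joined by a chain of such pairs.

Hence \eqref{eq:kybeW} holds if and only if $a_{i,w}=1/u(w^{-1}\alpha_i)$ for an odd function $u$ that satisfies \eqref{eq:H} in every plane spanned by roots. In both cases of the theorem, the restriction of $u$ to such a plane is an antiperiodic member of the sine family. Here $p=1$, except that $p=3$ for a conjugate-linear function in a plane with $m=5$. Sufficiency follows from Proposition~\ref{prop:sine}.

\emph{A test for linearity.}
Write $s_\alpha\gamma=\gamma-n_{\gamma\alpha}\alpha$, and suppose that
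\begin{equation}\label{eq:test}
u(s_\alpha\gamma)=u(\gamma)-n_{\gamma\alpha}\,u(\alpha)
\end{equation}
for all roots $\alpha,\gamma$ of a root system. Subtract the linear function that agrees with $u$ on the simple roots. The zero set of the difference contains the simple roots and is stable under the simple reflections, so it contains every root. Thus $u$ is linear. In the same way, \eqref{eq:test} with $n'_{\gamma\alpha}$ in place of $n_{\gamma\alpha}$ implies that $u$ is conjugate-linear.

\emph{Weyl groups.}
In a simply laced system, \eqref{eq:test} follows from \eqref{eq:m3} and oddness, so $u$ is linear.

For $B_d$, the long roots $\pm e_i\pm e_j$ form a simply laced system. Hence $u(\gamma)=(\gamma,\vec q\,)$ on them, with $\vec q\neq0$. Apply \eqref{eq:m4} to the roots $e_i,\ e_i+e_j,\ e_j,\ e_j-e_i$. It gives $q_i/u(e_i)=q_j/u(e_j)$. This common ratio is nonzero because $\vec q\ne0$, and we obtain case 1.

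For $F_4$, the long roots and the short roots each form a system $D_4$, so $u$ is linear on each. The subsystem $B_4$ shows that the two linear forms are proportional on the basis $e_1,\dots,e_4$. This is again case 1.

The groups $H_3$ and $H_4$ are treated in Appendix~\ref{app:H}.
\end{proof}

Thus, in an irreducible kaleidoscope of rank at least three in which every wave is partly reflected, a momentum dependence of the strengths can only replace $\vec k$ by an effective momentum $\vec q$ and rescale the couplings. The only exception is Galois conjugation for $H_3$ and $H_4$.

\section{Conclusion}

We have solved the Kaleidoscope Yang-Baxter Equation with the scattering amplitudes as unknowns. In the plane it is an isospectrality condition for the Ablowitz-Ladik lattice, and its solutions of $\delta$-type are parametrized by divisors on the curves \eqref{eq:curve}. For even $N\ge10$, Gaudin's amplitudes form a thin subset of these solutions. They are recovered by requiring the vanishing of chained words, or by passing to an irreducible kaleidoscope of higher rank.

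Some cases lie outside our results. We have excluded poles of the transmission amplitudes, and we have not described the geometry of the special fibre $\rho=1$. Neither restriction removes a nonzero physical solution in the plane. Theorems~\ref{thm:words} and~\ref{thm:rank} assume that no amplitude vanishes. Finally, the KYBE governs consistency at one vertex for one orbit of momenta. As shown in \cite{qgy}, solvability in a bounded domain also depends on the walls and on the symmetry sector, and we have not addressed this for the new solutions.

\appendix
\section{The groups $H_3$ and $H_4$}\label{app:H}

Let $u$ be a nowhere-zero odd function that satisfies \eqref{eq:H} in every plane spanned by roots. We call the ten roots in a plane with $m=5$ a decagon. Put $\phi=(1+\sqrt5)/2$, so that $\phi'=1-\phi$. Along a decagon, a linear function obeys $u_{j-1}+u_{j+1}=\phi u_j$, and a conjugate-linear function obeys $u_{j-1}+u_{j+1}=\phi'u_j$. For the geometry of the two root systems, see \cite{coxeter}.

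\subsection{The linear equations for $H_3$}

The $30$ roots are the vertices of an icosidodecahedron. There are six decagons, and every root lies in one of them. Around the axis of a decagon, the other $20$ roots form four regular pentagons, which $\gamma\mapsto-\gamma$ exchanges in pairs. The two small pentagons have diagonals of unit length, and the two large ones have sides of unit length.

Each pentagon can therefore be numbered $\pi_0,\dots,\pi_4$ so that $\pi_j$ and $\pi_{j+1}$ make an angle $\pi/3$. The differences $\pi_{j+1}-\pi_j$ are then five alternate roots of the decagon. By \eqref{eq:m3},
\[
u(\pi_{j+1}-\pi_j)=u(\pi_{j+1})-u(\pi_j).
\]
This has two consequences. First, $u$ sums to zero over five alternate roots of any decagon. Second, $u$ is determined by four values on one decagon and by one value on each pair of pentagons.

So the odd functions satisfying \eqref{eq:m3} form a space of dimension at most six. The linear and the conjugate-linear functions lie in this space. Each kind has dimension three, and the two kinds meet only in zero because $\phi\ne\phi'$. Therefore
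\begin{equation}\label{eq:split}
u=u_{\rm lin}+u_{\rm conj}.
\end{equation}

\subsection{The equations on a decagon}

Along a decagon put $x_j=(-1)^ju_j$, a sequence of period five with $\sum_jx_j=0$. For $m=5$, formula \eqref{eq:Ar} gives
\[
H_1=-\sum_j\frac1{x_jx_{j+1}},\qquad
H_2=\sum_j\frac1{x_jx_{j+2}}+\frac{\sum_jx_j}{\prod_jx_j},
\]
where $j$ runs over $\Z/5\Z$. Multiplying by $\prod_jx_j$, we obtain
\begin{equation}\label{eq:cubics}
\sum_jx_{j-1}x_jx_{j+1}=0,\qquad\sum_jx_{j-2}x_jx_{j+2}=0 .
\end{equation}
Write $x_j=\sum_{l=1}^4c_l\zeta^{lj}$ with $\zeta=\mathrm e^{2\pi\ii/5}$. The coefficients $c_2,c_3$ come from $u_{\rm lin}$, and $c_1,c_4$ come from $u_{\rm conj}$. The two sums in \eqref{eq:cubics} equal $5(\phi'I_1+\phi I_2)$ and $5(\phi I_1+\phi'I_2)$, where
\[
I_1=c_1^2c_3+c_4^2c_2,\qquad I_2=c_2^2c_1+c_3^2c_4 .
\]
Hence $I_1=I_2=0$.

Suppose that no $c_l$ vanishes. Eliminating $c_3$ gives $c_4^5=-c_1^5$. After a shift of $j$ we have $c_4=-c_1$, and then $c_3=-c_2$. This gives $x_0=0$, a contradiction.

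So some $c_l$ vanishes. The relabelling $l\to2l$ exchanges $I_1$ with $I_2$ and $\{c_1,c_4\}$ with $\{c_2,c_3\}$, so we may assume $c_1=0$. Then $c_4^2c_2=c_3^2c_4=0$, so either $c_4=0$ or $c_2=c_3=0$. We conclude that on each decagon one of the two terms of \eqref{eq:split} vanishes.

Any two decagons contain a basis of $\mathbb R^3$, and Galois conjugation of the coordinates preserves linear independence. Hence a nonzero linear or conjugate-linear function vanishes on at most one decagon. Since there are six decagons, one term of \eqref{eq:split} is identically zero. This proves Theorem~\ref{thm:rank} for $H_3$.

\subsection{The group $H_4$}

The $120$ roots are the vertices of the $600$-cell. The roots orthogonal to a given root $\gamma$ form a system $H_3$, and the plane orthogonal to a decagon contains another decagon. By the result above, the restriction of $u$ to $\gamma^\perp$ has a definite type, linear or conjugate-linear. Since $u$ is nowhere zero, the type can be read off from any decagon in $\gamma^\perp$.

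Two adjacent vertices $\gamma_1,\gamma_2$ of the $600$-cell lie on a decagon, and the orthogonal decagon lies in both $\gamma_1^\perp$ and $\gamma_2^\perp$. These two systems therefore have the same type. The edge graph is connected and every decagon lies in some $\gamma^\perp$, so all decagons have the same type.

In the planes with $m=2$ or $m=3$, the numbers $n_{\gamma\alpha}$ are integers and \eqref{eq:test} holds. Thus either \eqref{eq:test} or its conjugate holds for all pairs of roots, and $u$ is linear or conjugate-linear. This completes the proof of Theorem~\ref{thm:rank}.

\begin{thebibliography}{99}
\bibitem{bethe} H. Bethe, Z. Phys. \textbf{71}, 205 (1931).
\bibitem{lieb} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{yang} C. N. Yang, Phys. Rev. Lett. \textbf{19}, 1312 (1967).
\bibitem{gaudin} M. Gaudin, \emph{The Bethe Wavefunction}, Cambridge University Press (2014), Chapter 5.
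\bibitem{gutkin} E. Gutkin and B. Sutherland, \emph{Completely integrable systems and groups generated by reflections}, Proc. Natl. Acad. Sci. USA \textbf{76}, 6057 (1979).
\bibitem{cherednik} I. Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theor. Math. Phys. \textbf{61}, 977 (1984).
\bibitem{jackson} S. G. Jackson, H. Perrin, G. E. Astrakharchik and M. Olshanii, \emph{Asymmetric Bethe Ansatz}, arXiv:2311.15155.
\bibitem{qgy} W.-J. Qiu, X.-W. Guan and Y.-C. Yu, \emph{Kaleidoscope Yang-Baxter Equation for Gaudin's Kaleidoscope models}, arXiv:2601.13596.
\bibitem{wy} Q. Wang and Z. Yao, \emph{Exact chained-word threshold and monotone-path structure in the even root-of-unity Kaleidoscope Yang-Baxter algebra}, arXiv:2609.39262.
\bibitem{yqc} Y.-C. Yu, W.-J. Qiu and X. Cai, \emph{Quantum scattering by intersecting $\delta$-potential barriers: from Gaudin's kaleidoscope to quantum Galperin billiards}, arXiv:2609.23406.
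\bibitem{abr} R. M. Adin, F. Brenti and Y. Roichman, \emph{A unified construction of Coxeter group representations}, arXiv:math/0309364.
\bibitem{bfp} F. Brenti, S. Fomin and A. Postnikov, \emph{Mixed Bruhat operators and Yang-Baxter equations for Weyl groups}, arXiv:math/9805079.
\bibitem{al} M. J. Ablowitz and J. F. Ladik, \emph{Nonlinear differential-difference equations}, J. Math. Phys. \textbf{16}, 598 (1975).
\bibitem{simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2, American Mathematical Society (2005).
\bibitem{mumford} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser (1984).
\bibitem{hochstadt} H. Hochstadt, \emph{On the determination of a Hill's equation from its spectrum}, Arch. Rational Mech. Anal. \textbf{19}, 353 (1965).
\bibitem{ttv} W. Tautz, J. Top and A. Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. \textbf{43}, 1055 (1991).
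\bibitem{humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press (1990).
\bibitem{coxeter} H. S. M. Coxeter, \emph{Regular Polytopes}, 3rd ed., Dover (1973).
\end{thebibliography}

\end{document}
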